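\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\sep}{\mathcal{S}_{G,\vv}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sdim}{sdim}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{cor}[Lemma]{Corollary}
\newtheorem{prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[Lemma]{Example}

\title[The separating variety for matrix invariants]{The separating variety for matrix invariants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
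Let $G=\GL_p(\C)$ act by simultaneous conjugation on the space $\vv$ of $n$-tuples of $p\times p$ matrices. The separating variety $\sep$ consists of the pairs of tuples on which all invariants agree. Elmer proved that it has dimension $(n+1)p^2-1$, and that its smallest component has dimension $(n+1)p^2-p$ if $n\geq 3$ and $p\geq 2$, or $n=2$ and $p\geq 4$.

We give a short, elementary proof. Diagonalising the first matrix of each tuple replaces $G$ by its diagonal torus, and a single cubic identity then shows which of the natural candidates are components. The same argument recovers the complete list of components for all $n,p\geq 2$. It also leads to a generating function counting them, including in the case $n=2$.
\end{abstract}

\maketitle

\section{Background}

\subsection{Invariant theory and separating invariants}

Fix $n,p\geq 2$. Write $\M_p$ for the space of complex $p\times p$ matrices, and let $G=\GL_p(\C)$ act on $\vv=\M_p^n$ by
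\[g\cdot\bA=(gA_1g^{-1},\ldots,gA_ng^{-1}),\qquad \bA=(A_1,\ldots,A_n).\]
Following Kemper \cite{Kemper}, the \emph{separating variety} is
\[\sep=\{(\bA,\bA')\in\vv^2: f(\bA)=f(\bA')\text{ for all }f\in\C[\vv]^G\}.\]
It is closed and stable under $G^2$. Its \emph{subdimension} $\sdim(\sep)$ is the least dimension of an irreducible component. A set $S\subseteq\C[\vv]^G$ is \emph{separating} if the equations $f(\bA)=f(\bA')$ with $f\in S$ already define $\sep$.

A tuple $\bA$ makes $\C^p$ into a module over the free algebra on $n$ generators. The following classical result \cite{Artin} is the only invariant theory we need.

\begin{prop}[Artin]\label{artin}
A pair $(\bA,\bA')$ lies in $\sep$ if and only if the two modules have the same composition factors, counted with multiplicity.
\end{prop}

From algebraic geometry we use the theorem on the dimension of a general fibre, and the fact that a constructible set has the same closure in the Zariski and Euclidean topologies \cite[Chapter~I, \S\S8, 10]{Mumford}.

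\subsection{Matrix invariants and main results}

Our aim is to reprove the following result, which is \cite[Theorem~1.14]{Elmer}.

\begin{Theorem}[Elmer]\label{main}
Suppose that $n\geq 3$ and $p\geq 2$, or that $n=2$ and $p\geq 4$. Then
\[\dim(\sep)=(n+1)p^2-1,\qquad \sdim(\sep)=(n+1)p^2-p.\]
\end{Theorem}

\begin{cor}[Elmer]\label{bound}
For these $n$ and $p$, every separating set $S\subseteq\C[\vv]^G$ has at least $(n-1)p^2+p$ elements.
\end{cor}

\begin{proof}
The variety $\sep$ is defined by $|S|$ equations in a space of dimension $2np^2$. Krull's height theorem gives $\sdim(\sep)\geq 2np^2-|S|$.
\end{proof}

The applications in \cite{Elmer} to the loop and Kronecker quivers are deduced from this bound.

Our proof also yields the classification of components in \cite[Theorem~4.2, Proposition~5.1]{Elmer}. Let $\pi=(p_1,\ldots,p_k)$ be a sequence of positive integers with sum $p$, and let $\sigma=[\sigma(1),\ldots,\sigma(k)]$ be a permutation of $1,\ldots,k$. Consider all pairs of block upper triangular tuples whose diagonal blocks are $\bB_1,\ldots,\bB_k$ and $\bB_{\sigma(1)},\ldots,\bB_{\sigma(k)}$ respectively, for some $\bB_l\in\M_{p_l}^n$. Let $\zz_{\pi,\sigma}$ be the closure of the union of their $G^2$-orbits. Call $(\pi,\sigma)$ \emph{reduced} if $\sigma$ has no substring $[l+1,l]$ and, when $n=2$, no substring $[l,l+1]$ with $p_l=p_{l+1}=1$.

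\begin{Theorem}[Elmer]\label{components}
For all $n,p\geq 2$, the map $(\pi,\sigma)\mapsto\zz_{\pi,\sigma}$ is a bijection from the reduced pairs to the irreducible components of $\sep$. Moreover $\dim(\zz_{\pi,\sigma})=(n+1)p^2-k$.
\end{Theorem}

The only earlier proof of these theorems known to us is that of \cite{Elmer}. It studies general iterated extensions by means of the Bruhat decomposition, determines the boundary of the graph of the action by means of the Cartan--Iwahori decomposition, and shows by induction that the inclusion order on the $\zz_{\pi,\sigma}$ is graded. None of these steps is needed here. Each $\zz_{\pi,\sigma}$ has a dense subset on which $A_1$ can be diagonalised, and once this is done the question is settled by the cubic identity \eqref{triangle}.

Several ingredients come from earlier work. The covering of $\sep$ by the $\zz_{\pi,\sigma}$ is Elmer's, as are the permutations used to prove Theorem~\ref{main} and the degeneration in Lemma~\ref{merge}. Diagonalising one matrix is a standard device in the study of simultaneous similarity; see for instance \cite[Section~6]{FHS}. Binomials vanishing on the graph of a torus action were used to detect components of separating varieties by Dufresne and Jeffries \cite[Lemma~3.5]{DJ}. Identity \eqref{triangle} is a binomial of this kind, and its quadratic special case was applied to $2\times2$ matrices in \cite[Section~3]{Elmer2}. We assume no result from these papers.

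\subsection{Organisation of paper}

Section~2 covers $\sep$ by irreducible sets, finds their dimensions, and reduces inclusions between them to the torus. Section~3 proves Theorem~\ref{main}, and then Theorem~\ref{components}. Section~4, which is not needed for either proof, counts the components.

\section{Decomposing the separating variety}

It is convenient to keep the diagonal blocks of $\bA$ and $\bA'$ in the same positions, and to vary their order instead.

\begin{Def}
A \emph{pattern} $\omega$ is a partition of $\{1,\ldots,p\}$ into nonempty \emph{blocks}, together with two total orders $\prec$ and $\prec'$ on the set of blocks. Its \emph{rank} $|\omega|$ is the number of blocks.
\end{Def}

For indices $i,j$ we write $i\sim j$ if they lie in the same block, $i\prec j$ if the block of $i$ precedes that of $j$, and $i\preceq j$ if either holds. We use $\prec'$ and $\preceq'$ in the same way. Let $\cc_\omega\subseteq\vv^2$ be the vector space of pairs $(\bA,\bA')$ such that, for $r=1,\ldots,n$,
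\begin{itemize}
\item $(A_r)_{ij}=0$ unless $i\preceq j$;
\item $(A'_r)_{ij}=0$ unless $i\preceq' j$;
\item $(A_r)_{ij}=(A'_r)_{ij}$ if $i\sim j$.
\end{itemize}
Put $\zz_\omega=\overline{G^2\cdot\cc_\omega}$, an irreducible variety. The group $S_p$, which we identify with the permutation matrices, relabels patterns. We have $(w,w)\cdot\cc_\omega=\cc_{w\omega}$, and so $\zz_{w\omega}=\zz_\omega$.

Let $\dd\subseteq\vv^2$ be the set of pairs for which $A_1=A_1'$ is diagonal with distinct diagonal entries, and put $\dd_\omega=\cc_\omega\cap\dd$. Let $T\leq G$ be the group of diagonal matrices. Such an $A_1$ has centraliser $T$, and its eigenvectors are the multiples of the standard basis vectors. Hence, for $\gamma\in G^2$,
\begin{equation}\label{normaliser}
x\in\dd\ \text{ and }\ \gamma\cdot x\in\dd\quad\Longrightarrow\quad \gamma\in(w,w)T^2\ \text{ for some }w\in S_p.
\end{equation}

\begin{Lemma}\label{cover}
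We have $\sep=\bigcup_\omega\zz_\omega$, and $\zz_\omega=\overline{G^2\cdot\dd_\omega}$ for every $\omega$.
\end{Lemma}

\begin{proof}
Proposition~\ref{artin} gives $\cc_\omega\subseteq\sep$. Conversely, given a pair in $\sep$, choose bases adapted to composition series of the two modules, in such a way that matching factors are given by the same matrices on the same set of indices. This moves the pair into some $\cc_\omega$, and proves the first claim.

The pairs for which $A_1$ has distinct eigenvalues form a dense open subset of $\cc_\omega$. Take such a pair. After conjugating both tuples by the same block diagonal matrix, we may assume that the common diagonal blocks of $A_1$ and $A_1'$ are diagonal. Then $A_1$ has a matrix of eigenvectors which is block unitriangular for $\prec$, and $A_1'$ has one which is block unitriangular for $\prec'$. Conjugating by their inverses leaves all diagonal blocks unchanged, and so moves the pair into $\dd_\omega$.
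\end{proof}

\subsection{Dimensions}

On $\dd$ we record the entries of the remaining matrices in the vectors
\[\ba_{ij}=((A_2)_{ij},\ldots,(A_n)_{ij})\in\C^{n-1},\qquad \ba'_{ij}=((A'_2)_{ij},\ldots,(A'_n)_{ij})\in\C^{n-1}.\]
Conjugating $\bA$ by $t=\operatorname{diag}(t_1,\ldots,t_p)$ multiplies $\ba_{ij}$ by $t_i/t_j$.

A point of $\dd_\omega$ is given by the $p$ distinct entries of $A_1$ and by arbitrary values of the vectors $\ba_{ij}$ with $i\preceq j$ and $\ba'_{ij}$ with $i\prec' j$. We call these the \emph{free} vectors. There are $p^2$ of them, because each index contributes one and each unordered pair of distinct indices contributes two. So $\dd_\omega$ is irreducible of dimension $p+(n-1)p^2$.

\begin{Lemma}\label{dimension}
We have $\dim(\zz_\omega)=(n+1)p^2-|\omega|$.
\end{Lemma}

\begin{proof}
The action map $G^2\times\dd_\omega\to\zz_\omega$ is dominant, and its source is irreducible of dimension $(n+1)p^2+p$. Let $\dd_\omega^*\subseteq\dd_\omega$ be the dense open set on which no free vector is zero. Since the map is equivariant and $G^2\cdot\dd^*_\omega$ is dense in $\zz_\omega$, it suffices to show that the fibre over each $x\in\dd_\omega^*$ has dimension $p+|\omega|$.

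This fibre is isomorphic to $F=\{\gamma\in G^2:\gamma\cdot x\in\dd_\omega\}$. By \eqref{normaliser}, $F$ lies in finitely many cosets of $T^2$. Also each $\gamma\in F$ preserves the number of nonzero vectors $\ba_{ij}$, $\ba'_{ij}$, so $\gamma\cdot x\in\dd_\omega^*$. Now a pair $(t,t')\in T^2$ sends a point of $\dd_\omega^*$ into $\dd_\omega$ if and only if $t_i/t_i'$ is constant on each block. These pairs form a group of dimension $p+|\omega|$, and $F$ is a nonempty finite union of its cosets.
\end{proof}

\subsection{Reduction to the torus}

\begin{Lemma}\label{torus}
If $\zz_\omega\subseteq\zz_\eta$, then $\dd_\omega\subseteq\overline{T^2\cdot\dd_{w\eta}}$ for some $w\in S_p$.
\end{Lemma}

\begin{proof}
Let $x\in\dd_\omega$. By Lemma~\ref{cover}, $x$ is the limit of a sequence $x_m$ in the constructible set $G^2\cdot\dd_\eta$. The first matrices of the two tuples in $x_m$ have the same eigenvalues, and both tend to the same diagonal matrix with distinct entries. Simple eigenvalues and suitably scaled eigenvectors depend continuously on a matrix. So there are $\gamma_m\in G^2$, tending to the identity, with $\gamma_m\cdot x_m\in\dd$ for large $m$.

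By \eqref{normaliser} these points lie in $\bigcup_w T^2\cdot\dd_{w\eta}$, and they tend to $x$. Thus $\dd_\omega$ is covered by the finitely many closed sets $\overline{T^2\cdot\dd_{w\eta}}$. Being irreducible, it lies in one of them.
\end{proof}

\section{The poset of patterns}

Call two blocks $J\prec K$ of a pattern \emph{mergeable} if they are adjacent in both orders and one of the following holds:
\begin{itemize}
\item[(M1)] $K\prec' J$;
\item[(M2)] $J\prec' K$, $|J|=|K|=1$ and $n=2$.
\end{itemize}
A pattern is \emph{reduced} if it has no mergeable blocks. The next result is the heart of the proof.

\begin{prop}\label{key}
Suppose that $\dd_\omega\subseteq\overline{T^2\cdot\dd_\eta}$, and let $\prec,\prec'$ be the orders of $\omega$.
\begin{enumerate}
\item[(a)] Each block of $\eta$ is a union of blocks of $\omega$ which are consecutive in both orders, and the orders of $\eta$ are those induced by $\prec$ and $\prec'$.
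\item[(b)] If two blocks of $\omega$ lie in the same block of $\eta$ and satisfy $J\prec K$ and $J\prec' K$, then they are mergeable of type \textup{(M2)}.
\item[(c)] If $\omega$ is reduced, then $\eta=\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Every polynomial identity on $T^2\cdot\dd_\eta$ also holds on $\dd_\omega$.

(a) If $i\preceq j$, then $\ba_{ij}$ is not identically zero on $\dd_\omega$. Hence it is not identically zero on $T^2\cdot\dd_\eta$, and $i\preceq j$ holds in $\eta$ too. The same applies to $\preceq'$, and (a) follows.

(b) Let $I$ be the block of $\eta$ containing $J$ and $K$. At each point of $T^2\cdot\dd_\eta$ there is $t\in T$ with $\ba'_{ij}=(t_i/t_j)\ba_{ij}$ for all $i,j\in I$. Since $(t_i/t_l)(t_l/t_j)=t_i/t_j$, we obtain
\begin{equation}\label{triangle}
\ba'_{il}\otimes\ba'_{lj}\otimes\ba_{ij}=\ba_{il}\otimes\ba_{lj}\otimes\ba'_{ij}\qquad(i,l,j\in I).
\end{equation}
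This identity therefore holds on $\dd_\omega$. Fix $i\in J$ and $j\in K$. Then $\ba_{ij}$ and $\ba'_{ij}$ are two different free vectors on $\dd_\omega$.

Suppose that some $l\neq i,j$ satisfies $i\preceq l\preceq j$. Then $l\in I$ by (a). Choose a point of $\dd_\omega$ with $\ba_{ij}=0$ and all other free vectors nonzero. The left side of \eqref{triangle} is zero and the right side is not, a contradiction. Symmetrically, no $l\neq i,j$ satisfies $i\preceq' l\preceq' j$. Hence $J=\{i\}$ and $K=\{j\}$, and these blocks are adjacent in both orders.

Finally take $l=i$ in \eqref{triangle}, with $\ba_{ii}=\ba'_{ii}\neq0$. This gives $\ba'_{ij}\otimes\ba_{ij}=\ba_{ij}\otimes\ba'_{ij}$, so any two vectors in $\C^{n-1}$ are linearly dependent. Therefore $n=2$.

(c) Let $\omega$ be reduced. By (b), the orders $\prec$ and $\prec'$ are opposite inside each block $I$ of $\eta$. If $I$ contained more than one block of $\omega$, then by (a) the first two would be mergeable of type (M1). So $\omega$ and $\eta$ have the same blocks, and by (a) the same orders.
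\end{proof}

\begin{cor}\label{maximal}
If $\omega$ is reduced and $\zz_\omega\subseteq\zz_\eta$, then $\eta$ is a relabelling of $\omega$. In particular, $\zz_\omega$ is an irreducible component of $\sep$.
\end{cor}

\begin{proof}
The first statement combines Lemma~\ref{torus} and Proposition~\ref{key}(c). The second follows because, by Lemma~\ref{cover}, every component is some $\zz_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{cover} and~\ref{dimension}, every component has dimension $(n+1)p^2-k$ with $1\leq k\leq p$. By Corollary~\ref{maximal}, it remains to find reduced patterns of ranks $1$ and $p$. The pattern of rank $1$ is reduced. For rank $p$, let $\prec$ be the usual order on $1,\ldots,p$. If $n\geq3$, take $\prec'$ to be the same order. If $n=2$ and $p\geq4$, take $\prec'$ to be the order
\[2,4,6,\ldots,1,3,5,\ldots,\]
in which no two consecutive integers are adjacent. In both cases the pattern is reduced.
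\end{proof}

To obtain all the components we need the converse of Corollary~\ref{maximal}.

\begin{Lemma}\label{merge}
Let $J\prec K$ be mergeable blocks of $\omega$, and let $\eta$ be the pattern obtained by replacing them with $J\cup K$. Then $\zz_\omega\subsetneq\zz_\eta$.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{cover} and~\ref{dimension} it suffices to show that $\dd^*_\omega\subseteq\zz_\eta$. Let $(\bA,\bA')\in\dd^*_\omega$. The conditions defining $\dd_\omega$ and $\dd_\eta$ differ only at positions with both indices in $J\cup K$. For $s\neq0$, let $t(s)\in T$ have entry $s$ on $J$ and $1$ elsewhere.

In case (M1), the vectors $\ba_{ji}$ and $\ba'_{ij}$ with $i\in J$, $j\in K$ are zero. Replace them by $s\ba'_{ji}$ and $s\ba_{ij}$ respectively, and call the resulting pair $(\bA(s),\bA'(s))$. Then $(t(s)\cdot\bA(s),\bA'(s))\in\dd_\eta$ for $s\neq0$. Letting $s\to0$ gives $(\bA,\bA')\in\zz_\eta$.

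In case (M2), write $J=\{i\}$ and $K=\{j\}$. Here $\ba_{ij}$ and $\ba'_{ij}$ are nonzero scalars, and $(t(s)\cdot\bA,\bA')\in\dd_\eta$ for $s=\ba'_{ij}/\ba_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components}]
By Lemma~\ref{cover}, Corollary~\ref{maximal} and Lemma~\ref{merge}, the components correspond bijectively to the reduced patterns up to relabelling. Given a pattern $\omega$, number its blocks $1,\ldots,k$ in the order $\prec$. Let $\pi$ list their sizes, and let $\sigma$ list their numbers in the order $\prec'$. This identifies patterns up to relabelling with pairs $(\pi,\sigma)$. It matches the two notions of being reduced, and $\zz_\omega=\zz_{\pi,\sigma}$. Lemma~\ref{dimension} gives the dimension.
\end{proof}

The whole inclusion order can now be read off. In particular we recover \cite[Theorem~3.1]{Elmer}, which says that it is graded.

\begin{cor}
We have $\zz_\omega\subseteq\zz_\eta$ if and only if some relabelling of $\eta$ is obtained from $\omega$ by successively merging mergeable pairs of blocks.
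\end{cor}

\begin{proof}
Sufficiency is Lemma~\ref{merge}. For necessity, Lemma~\ref{torus} lets us relabel $\eta$ so that Proposition~\ref{key} applies. Inside a block $I$ of $\eta$, each pair of blocks of $\omega$ on which the two orders agree is of type (M2). These pairs are disjoint: two overlapping ones would give three blocks on which the orders agree, and the outer two would not be adjacent. Merge all these pairs. The two orders are now opposite inside $I$, so merges of type (M1) turn $I$ into a single block. Doing this for every $I$ produces $\eta$.
\end{proof}

\section{Examples and enumeration}

Let $N_{p,k}$ be the number of components of $\sep$ of dimension $(n+1)p^2-k$, and put $N_{1,1}=1$. In \cite{Elmer} these numbers are found for $n\geq3$, while a general formula for $n=2$ is left open. Inclusion--exclusion, in the standard form of \cite[Section~III.7]{FS}, handles both cases.

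\begin{prop}
Put $\varepsilon=1$ if $n=2$ and $\varepsilon=0$ if $n\geq3$. Then, as formal power series,
\[\sum_{p,k\geq1}N_{p,k}\,x^py^k=\sum_{m\geq1}m!\,f^m,\qquad\text{where}\quad f=\frac{xy}{1-x+xy}-\varepsilon\,\frac{x^2y^2}{1+xy}.\]
\end{prop}

\begin{proof}
Count all patterns up to relabelling, each with a set of marked mergeable pairs, giving weight $x^py^k(-1)^e$ when there are $e$ marks. The contributions of a pattern cancel unless it is reduced, so the total is the left side.

The marks link the blocks into $m$ runs, each consecutive in both orders. Two marked pairs sharing a block have the same type, since otherwise that block would have two immediate successors or two immediate predecessors under $\prec'$. So a run consists either of $r\geq1$ blocks of arbitrary sizes on which the orders are opposite or, if $n=2$, of $r\geq2$ singletons on which they agree. The total weight of the possible runs is
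\[\sum_{r\geq1}(-1)^{r-1}\Bigl(\frac{xy}{1-x}\Bigr)^r+\varepsilon\sum_{r\geq2}(-1)^{r-1}(xy)^r=f.\]
Once the runs have been chosen in the order $\prec$, there are $m!$ ways to arrange them under $\prec'$.
\end{proof}

\begin{eg}
For small $p$ the polynomial $\sum_kN_{p,k}y^k$ is as follows, in agreement with the decompositions in \cite[Sections~4 and~5]{Elmer}.
\[
\begin{array}{c|c|c|c}
 & p=2 & p=3 & p=4\\ \hline
n=2 & y & y+2y^2 & y+3y^2+5y^3+2y^4\\
n\geq3 & y+y^2 & y+2y^2+3y^3 & y+3y^2+9y^3+11y^4
\end{array}
\]
In the two cases excluded from Theorem~\ref{main}, namely $n=2$ with $p=2$ or $p=3$, the subdimension is therefore $11$ or $25$ respectively.
\end{eg}

\end{document}
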